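\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Phase order and absorption of localized acoustic waves in 1D random liquid media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sound in a weakly absorbing water duct with randomly spaced air blocks. For any strength of disorder and any frequency at which the blocks reflect, we prove that the phase of the localized field, taken modulo $\pi$, becomes a Cauchy process in depth in the limit of weak absorption. Each phase jump multiplies the amplitude by the cosine of the jump, and absorption has no other effect on the amplitude. The lossless field can therefore be recovered from one absorbing sample at one frequency, without knowing the loss or the disorder. The attenuation due to absorption obeys an exact one-parameter scaling law, and the variance of its logarithm is $4\ln2$ times the mean.
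\end{abstract}

\maketitle

Interference can confine waves in a disordered medium \cite{Anderson}. Absorption also makes a field decay exponentially, and separating the two effects is an old difficulty with classical waves \cite{Scheffold}. The established remedies need more than one field pattern. They use fluctuations over an ensemble \cite{Chabanov}, a pulse response from which uniform damping can be divided out \cite{Weaver}, or the spectra of individual resonances \cite{Bliokh}.

One dimensional (1D) media, in which the interior field can be measured \cite{Huang}, are the natural place to look for a sharper answer. Luan and Ye \cite{LY} found numerically that the pressure phase in a random water duct locks to $\pm\pi/2$, and proposed this order as a way to tell localization from absorption. They also found no single parameter scaling of the transmission. Their model is lossless, so it could not test the proposal, and the same order occurs in the gaps of a periodic duct \cite{LY2}. Analytical studies with absorption have concentrated on weak scattering. They give the statistics of the transmittance \cite{FPY}, of the total transmission phase \cite{FP} and of the reflection \cite{Fyodorov}, and simulations show that the resulting scaling relation can fail \cite{DYL}. Closest to our approach is the work of van Langen, Silvestrov and Beenakker \cite{Langen}, who obtained a Lorentzian law for the energy derivative of the lossless log-transmittance from a model of independent levels. Aizenman and Warzel \cite{AW} explained such Cauchy laws through random Herglotz functions. Neither work treats the field inside an absorbing sample.

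Here we determine the joint law of phase and attenuation along the duct in the limit of weak absorption. We assume neither weak scattering nor random phases, and the loss may be shared arbitrarily between water and air. Absorption destroys the order found in Ref.~\cite{LY}, but it does so by jumps which record exactly how much amplitude has been lost. This turns the proposed signature into a formula that removes absorption from a single measured field.

The duct has $N$ cells. Cell $j$ is a water layer of thickness $b_j$ followed by an air block of thickness $a$. It ends at $x_j$, and $x_0=0$. The $b_j$ are independent, with a common density $f$ of bounded variation that is positive on a finite interval $(b_-,b_+)$ and zero outside it. This includes the uniform law on $[\langle b\rangle(1-\Delta),\langle b\rangle(1+\Delta)]$ for every $0<\Delta\le1$. The boundary $x=0$ oscillates at frequency $\omega>0$ with a real velocity amplitude $v\ne0$. Beyond $x_N$ there is an outgoing wave in lossless water. Brackets denote averages over the $b_j$.

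In units where water has unit impedance, the pressure and velocity obey
\begin{equation}
p'=i(P+\zeta P_1)u,\qquad u'=i(Q+\zeta Q_1)p. \label{wave}
\end{equation}
In water $P=Q=k$. In air $P=\chi k_g$ and $Q=k_g/\chi$, where $k,k_g$ are the wave numbers and $\chi\neq1$ is the impedance ratio. The loss coefficients $P_1,Q_1\ge0$ are constant in each fluid, and their four values are not all zero. Absorption of strength $\epsilon$ means $\zeta=i\epsilon$, but we shall use all $\zeta$ with $\Im\zeta\ge0$.

Write $p=A+B$ and $u=A-B$ at every point. The scattering amplitudes of the segment $[x_m,x_n]$ are defined by $A(x_n)=t_{m,n}A(x_m)+\tilde r_{m,n}B(x_n)$ and $B(x_m)=r_{m,n}A(x_m)+t_{m,n}B(x_n)$. Joining two segments gives
\begin{equation}
t_{0,n}=\frac{t_{0,m}t_{m,n}}{1-\tilde r_{0,m}r_{m,n}},\qquad
p(x_j)=\frac{v\,t_{0,j}\,(1+r_{j,N})}{(1-\tilde r_{0,j}r_{j,N})(1-r_{0,N})}. \label{join}
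\end{equation}

Some general facts follow from the energy flow $J=|A|^2-|B|^2$, which satisfies $J'=-\Im\zeta\,(P_1|u|^2+Q_1|p|^2)\le0$. Thus $|r|,|\tilde r|<1$, and the entire function $1/t$ has modulus at least one for $\Im\zeta\ge0$. Let the subscripts $\pm$ mark the solutions that are purely outgoing at the right and left ends of a segment. The ratios $\xi=A_-/B_-$ and $\eta=B_+/A_+$ lie in the open unit disk. Differentiating $p_-u_+-u_-p_+$ in $x$, with the two solutions taken at neighbouring values of $\zeta$, yields
\begin{equation}
H_{m,n}(\zeta)\equiv\partial_\zeta\ln t_{m,n}
=i\int_{x_m}^{x_n}\frac{Q_1p_-p_+-P_1u_-u_+}{p_-u_+-u_-p_+}\,dx
=\frac i2\int_{x_m}^{x_n}\frac{Q_1(1+\xi)(1+\eta)+P_1(1-\xi)(1-\eta)}{1-\xi\eta}\,dx. \label{H}
\end{equation}
The denominator of the first integrand is independent of $x$. The quantity $2(1-\xi\eta)/[(1\pm\xi)(1\pm\eta)]$ is the sum of $(1\mp\xi)/(1\pm\xi)$ and $(1\mp\eta)/(1\pm\eta)$, so it has positive real part. Hence $\Im H\ge0$.

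A periodic lossless duct with spacing $b$ has open pass bands $|d(b)|<1$, where
\begin{equation}
d(b)=\cos k_ga\,\cos kb-\tfrac12(\chi+\chi^{-1})\sin k_ga\,\sin kb
\end{equation}
is half the trace of the cell transfer matrix. When $\sin k_ga=0$ the blocks are transparent, and nothing is localized whatever the spacings. We exclude these frequencies and fix any other one.

We can now state the results. Let $p_\epsilon$ and $p_0$ be the fields in the same sample with and without absorption. Put $\theta_j=\arg p_\epsilon(x_j)$ and $T_\epsilon=|t_{0,N}(i\epsilon)|^2$.

(i) The medium enters through two real constants, defined by the limit
\begin{equation}
\mu+i\pi\nu=\lim_{n\to\infty}\langle H_{0,n}(0)\rangle/n, \label{munu}
\end{equation}
which exists. One has $\nu>0$ if $|d(b)|<1$ for some $b\in[b_-,b_+]$, and $\nu=0$ otherwise.

(ii) Let $\Theta(s)$ be the Cauchy process with drift $\mu$. It has independent increments, and its jumps $\phi$ occur at rate $\nu\,d\phi/\phi^2$, so that $\langle e^{il\Theta(s)}\rangle=e^{il\mu s-\pi\nu|l|s}$. If $\epsilon\to0$ and $\epsilon j\to s\in[0,\infty)$, with any $N\ge j$, then
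\begin{equation}
\frac{p_\epsilon(x_j)}{p_0(x_j)}\ \longrightarrow\ U(s)=e^{i\Theta(s)}\prod_{\text{jumps }\phi\text{ in }[0,s]}\cos\phi \label{main}
\end{equation}
in distribution, jointly for any finite set of depths. The ratio $t_{0,j}(i\epsilon)/t_{0,j}(0)$ has the same limit.

(iii) If also $N-j\to\infty$, then for each integer $l\ge1$
\begin{equation}
\langle e^{2il\theta_j}\rangle=(-1)^l e^{2l(i\mu-\pi\nu)\epsilon j}+o(1). \label{order}
\end{equation}
For $\nu>0$ this holds for $\epsilon j\to\infty$ as well. For finite $s>0$, measure the phase at the interfaces $j_l=\lfloor lj/M\rfloor$, $0\le l\le M$, and form
\begin{equation}
\hat U_M=\prod_{l=1}^M e^{i\phi_l}\cos\phi_l,\qquad \phi_l=\theta_{j_l}-\theta_{j_{l-1}}. \label{est}
\end{equation}
Only the phases modulo $\pi$ are needed. The error $p_\epsilon(x_j)/p_0(x_j)-\hat U_M$ converges in distribution to a variable with mean square
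\begin{equation}
\frac{\lambda^2e^{-\lambda}}{2M}+O(M^{-2}),\qquad\lambda=\pi\nu s. \label{err}
\end{equation}
In particular, $p_\epsilon(x_j)/\hat U_M$ reproduces the complex lossless field $p_0(x_j)$. Its relative error tends to zero in probability as $\epsilon\to0$ and then $M\to\infty$.

(iv) If $\epsilon N\to s$, the limiting law of $T_\epsilon/T_0$ depends on $\lambda$ alone:
\begin{equation}
\langle(T_\epsilon/T_0)^\alpha\rangle\to\exp\Big[-\frac{2\lambda\,\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha)}\Big],\qquad\alpha>0. \label{mom}
\end{equation}
Moreover, uniformly over all lengths $N\ge1/\epsilon$, the attenuation $Y=\ln(T_0/T_\epsilon)$ satisfies
\begin{equation}
\langle Y\rangle=[2\pi\nu+o(1)]\,\epsilon N,\qquad \operatorname{var}Y=[8\pi\nu\ln2+o(1)]\,\epsilon N. \label{var}
\end{equation}

The mechanism is simple. A localized mode resonant at $\zeta=\epsilon q$ contributes the factor $q/(q-i)=e^{i\phi}\cos\phi$, with $q=\cot\phi$. We must show that these factors are independent, and that everything else amounts to a uniform rotation of the phase. The derivation has six steps. Below, $\zeta_0\le1$ is small and fixed, and $C$ denotes constants independent of $\epsilon$ and of the number of cells.

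First we average over one layer. Take $|\zeta|\le\zeta_0$. Let $\xi$ be the reflection coefficient of a water layer of thickness $b$ backed by a load with reflection coefficient $w$, $|w|<1$. By Eq.~(\ref{wave}),
\[
\partial_b\,\xi^l=il\,[\,2\kappa_1\xi^l+\kappa_2(\xi^{l-1}+\xi^{l+1})\,],
\]
with $\kappa_1=k+\zeta(P_1+Q_1)/2$ and $\kappa_2=\zeta(Q_1-P_1)/2$. Choose $\zeta_0$ so that $|\kappa_1|\ge k/2$ and $|\kappa_2|\le k/6$. Integration by parts bounds the average of the left side by the total variation $V_f$ of $f$ on the real line. The finite number $S=\sup_{l\ge0}(l+1)|\langle\xi^l\rangle|$ therefore satisfies $S\le\max(1,2V_f/k+S/2)$. Thus
\begin{equation}
|\langle\xi^l\rangle|\le C/(l+1). \label{fourier}
\end{equation}
By continuity and conditioning, this holds for every independent load with $|w|\le1$.

For $g(z)=\sum g_lz^l$ analytic on the closed disk, put $\|g\|^2=\sum|g_l|^2$. Equation~(\ref{fourier}) gives $|\langle g(\xi)\rangle|\le C\|g\|$. Placing up to three given layers in front replaces $\xi$ by $G(\xi)$, where $G$ is a fractional linear map of the disk into itself and $|G(0)|$ stays away from one. Littlewood's inequality \cite{Duren} states that $\|g\circ G\|^2\le\|g\|^2(1+|G(0)|)/(1-|G(0)|)$. So the bound on $\langle g\rangle$ holds for $G(\xi)$ too, and
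\begin{equation}
\sum_{l\ge0}|\langle G(\xi)^l\rangle|^2\le C,\qquad \sup_{|w|\le1}\big\langle|1-wG(\xi)|^{-1/3}\big\rangle\le C. \label{anti}
\end{equation}
For the second inequality take $g=(1-\varrho wz)^{-1/3}$, which has bounded norm and $\Re g\ge|g|/2$, and let $\varrho\uparrow1$. Both inequalities apply to every $r_{m,n}$ and $\tilde r_{m,n}$.

Second, we show that reflection is insensitive to distant cells and to weak loss. Furstenberg's theorem \cite{Furstenberg} concerns products of independent, identically distributed, bounded matrices in $SL(2,\mathbb R)$. It gives almost sure exponential growth if the closed group generated by their support is noncompact and preserves no finite set of directions. In the variables $(p,iu)$ at $\zeta=0$, our group contains all rotations, obtained from quotients of cells with different $b$. It then contains the matrix of an air block, which is not a rotation. The theorem applies, and $t_{0,n}(0)\to0$.

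With a load $w$ behind them, $K$ cells have reflection coefficient $r_{0,K}+t_{0,K}^2w/(1-\tilde r_{0,K}w)$. At $\zeta=0$ the second term tends to zero in probability as $K\to\infty$, uniformly over independent loads, by Eq.~(\ref{anti}). For fixed $K$ and $w$, turning on $\zeta$ changes the whole expression by at most $C_K|\zeta|$. Treat all cells after the $K$th as part of the load. It follows that, as $n\to\infty$ and $\zeta\to0$, the reflection coefficient of $n$ cells converges in probability to a unimodular limit which does not depend on the load. It also follows that
\begin{equation}
r_{m,n}(\zeta)\simeq r_{m,n}(0),\qquad\tilde r_{m,n}(\zeta)\simeq\tilde r_{m,n}(0), \label{cont}
\end{equation}
the latter by the mirror argument. Here $\simeq$ means that the difference tends to zero in probability as $\zeta\to0$, uniformly in the cell indices.

Define $L_{m,n}(\zeta)=\int_0^\zeta H_{m,n}=\ln[t_{m,n}(\zeta)/t_{m,n}(0)]$. By Eq.~(\ref{anti}), the factors $1\pm r$ and $1-\tilde rr$ in Eq.~(\ref{join}) are unlikely to be small, and their logarithms have bounded moments. Equation~(\ref{cont}) then gives
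\begin{equation}
L_{0,n}\simeq L_{0,m}+L_{m,n},\qquad
\frac{p_\epsilon(x_j)}{p_0(x_j)}\,e^{-L_{0,j}(i\epsilon)}\simeq1. \label{add}
\end{equation}
The first relation holds in mean square as well.

The lossless phase order follows too. Let $A_*$ be the amplitude $A(x_j)$ of the standing wave with $p(0)=1$, $u(0)=0$. Its constant Wronskian with the driven solution gives $p_0(x_j)=v(1+r)/[2(\bar A_*-A_*r)]$, where $r=r_{j,N}(0)$ is independent of $A_*$. This is purely imaginary when $|r|=1$. Equation~(\ref{anti}) keeps $1+r$ and $1-rA_*/\bar A_*$ away from zero, so
\begin{equation}
e^{2i\arg p_0(x_j)}\to-1\quad\text{in probability as }N-j\to\infty,\text{ uniformly in }j. \label{lock}
\end{equation}

Third, we prove (i), together with
\begin{equation}
|\langle H_{0,n}(\zeta)\rangle|\le Cn\quad(|\zeta|\le\zeta_0),\qquad
\langle H_{0,n}(\zeta)\rangle/n\to\mu+i\pi\nu\quad(n\to\infty,\ \zeta\to0). \label{mean}
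\end{equation}
The first layer and the last three contribute a bounded amount to Eq.~(\ref{H}), since $\xi(x_0)=\eta(x_n)=0$. For $1\le j\le n-2$, air block $j$ and the next water layer together contribute
\[
\frac i2\,\frac{D(\xi,\eta)}{1-\xi\eta}=\frac i2\sum_{l\ge0}D(\xi,\eta)(\xi\eta)^l .
\]
Here $\xi,\eta$ are taken at the left face of the block. The numerator $D$ is the integral of $Q_1p_-p_+-P_1u_-u_+$ over the two layers, for solutions with $(A,B)=(\xi,1)$ and $(1,\eta)$ at that face. It is affine in each argument, with bounded coefficients continuous in $b_{j+1}$ and $\zeta$.

Given $b_{j+1}$, the variables $\xi$ and $\eta$ are independent. The first obeys Eq.~(\ref{fourier}) and the second obeys Eq.~(\ref{anti}). By the Cauchy--Schwarz inequality, the averages of the terms with $l\ge K$ sum in modulus to at most $C(K+1)^{-1/2}$. By the second step, each average converges as $j,n-j\to\infty$ and $\zeta\to0$. This proves Eq.~(\ref{mean}).

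In the limit, $\xi$ and $\eta$ are unimodular and have square integrable densities. Let $\varphi$ be the density of $\xi$ relative to normalized arc length. Expand both solutions in the two standing waves ($B=\bar A$) that have $A=\eta^{-1/2}$ and $A=i\eta^{-1/2}$ at the face. This gives $2D=(1+\xi\eta)E+i(1-\xi\eta)E'$. Here $E'$ is real, and $E=\int(Q_1|p|^2+P_1|u|^2)\,dx>0$ is evaluated on the first standing wave. The imaginary part of the contribution is thus $E/4$ times the Poisson kernel $\Re[(1+\xi\eta)/(1-\xi\eta)]$. Summing the averaged series with $\xi$ replaced by $\varrho\xi$, $\varrho\uparrow1$, we get
\begin{equation}
\pi\nu=\tfrac14\langle E\,\varphi(1/\eta)\rangle . \label{overlap}
\end{equation}

Let $G_b$ be the circle map that carries $A/B$ across a block and then a water layer $b$. The law of $\xi$ is the limit obtained by iterating the random maps $G_b$, and that of $1/\eta$ by iterating their inverses. By stationarity, almost every $G_b$ maps the set $\{\varphi>0\}$ into itself up to a null set. If $|d(b)|<1$ somewhere, then for a set of $b$ of positive measure $G_b$ is smoothly conjugate to an irrational rotation, through $\pm2\arccos d(b)$. Ergodicity forces $\varphi>0$ almost everywhere, so $\nu>0$.

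Otherwise every $G_b$ has a fixed point on the circle. Write its action on angles as $\psi\mapsto\Psi(\psi)+2kb$. Since $\Psi'$ is a nonconstant Poisson kernel, $\Psi(\psi)-\psi$ decreases strictly on one arc and increases strictly on the complementary arc. Its range is shorter than $2\pi$, so one branch of $\Psi$ gives the fixed points for all $b\in[b_-,b_+]$. Call them $\psi_1(b)$ on the first arc and $\psi_2(b)$ on the second. By monotonicity, all $G_b$ map $[\psi_1(b_-),\psi_1(b_+)]$ into itself, and all $G_b^{-1}$ map $[\psi_2(b_+),\psi_2(b_-)]$ into itself. We may choose the loads in these intervals, so they carry the two limiting laws. They share at most endpoints, and Eq.~(\ref{overlap}) gives $\nu=0$. This completes (i).

Fourth, we bound the fluctuations of $H$. The function $1-\tilde rr$ has positive real part, so the Schwarz--Pick lemma and Eq.~(\ref{join}) give
\begin{equation}
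|H_{0,n}-H_{0,m}-H_{m,n}|\le1/\Im\zeta. \label{defect}
\end{equation}
For $0<y\le\zeta_0$ put $X_{m,n}=y\Im H_{m,n}(iy)\ge0$. This quantity is additive up to an error of one, is bounded for a single cell, and has $\langle X_{0,n}\rangle\le Cny$.

Suppose $ny$ is bounded, and choose a constant $c>2\langle X_{0,n}\rangle$. Moving along the duct, make a cut whenever $X$ for the current piece first exceeds $c+1$. A cut within $n$ cells implies $X_{0,n}>c$, which has probability at most $1/2$. The pieces are independent and identically distributed, so at least $l$ cuts occur within $n$ cells with probability at most $2^{-l}$. Each piece adds a bounded amount to $X_{0,n}$, whose moments are therefore all bounded. Consequently, for bounded $ny$,
\begin{equation}
\langle X_{0,n}^3\rangle\le\langle X_{0,n}\rangle^{1/2}\langle X_{0,n}^5\rangle^{1/2}\le C(ny)^{1/2}. \label{third}
\end{equation}

Next consider $y^2\partial_\zeta H_{0,n}(iy)$. Its modulus is at most $X_{0,n}$, again by Schwarz--Pick. It is additive up to an error of four, by Eq.~(\ref{defect}) and Cauchy's estimate. Its standard deviation thus obeys $\sigma_{m+n}\le(\sigma_m^2+\sigma_n^2)^{1/2}+4$, with $\sigma_n\le C$ for $ny\le2$. Repeated halving gives $\sigma_n\le C\sqrt{ny}$ for $ny\ge1$. The same recursion, started from single cells, bounds the standard deviation of $H_{0,n}(i\zeta_0)$ by $C\sqrt n$. Integrating from $i\zeta_0$ down to $iy$, we obtain
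\begin{equation}
\big\langle|H_{0,n}(iy)-\langle H_{0,n}(iy)\rangle|^2\big\rangle\le Cn/y,\qquad1/n\le y\le\zeta_0. \label{conc}
\end{equation}

Fifth, we count resonances. Let $\epsilon n\to s>0$, and define a positive measure on the real line by
\[
\Phi_{m,n}(I)=\frac1\pi\int_{\epsilon I}\Im H_{m,n}(\zeta)\,d\zeta .
\]
We show that $\Phi_{0,n}$ tends to a Poisson process of density $\nu s$. Such statistics are well known for closed random Schr\"odinger systems \cite{Poisson}. We need them for an open duct and the loss parameter $\zeta$, so we give a proof. It borrows the one-way crossing of relative phases used in Ref.~\cite{KN}.

Fix a bounded interval $I\subset[-R,R]$. By Eq.~(\ref{mean}), the mean of $\Phi_{0,n}(I)$ tends to $\nu s|I|$. Its third moment is bounded, because the Poisson integral formula gives $\Phi_{0,n}(I)\le2X_{0,n}$ at $y=\epsilon R$. It is asymptotically additive over segments, by Eq.~(\ref{add}). For real $\zeta$, flux conservation gives $t/\bar t=-\tilde r/\bar r$. Since $|r|\to1$, Eq.~(\ref{cont}) shows that $\exp[2\pi i\Phi_{0,n}(I)]\to1$ in probability. All limits of $\Phi_{0,n}(I)$ are therefore integer valued.

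It remains to rule out coinciding resonances. For a standing wave at real $\zeta$, the angle $\vartheta=\arg A$ obeys
\[
\vartheta'=(P+\zeta P_1)\sin^2\vartheta+(Q+\zeta Q_1)\cos^2\vartheta .
\]
Start from $\vartheta(0)=0$. Let $\zeta_1<\zeta_2$ be the ends of $\epsilon I$, and put $\Lambda(x)=[\vartheta(x,\zeta_2)-\vartheta(x,\zeta_1)]/\pi$. The relation $t_{m,n}B(x_n)=B(x_m)-r_{m,n}A(x_m)$ gives
\begin{equation}
\Lambda(x_n)-\Lambda(x_m)=\Phi_{m,n}(I)-\frac1\pi\Big[\arg\big(1-e^{2i\vartheta(x_m)}r_{m,n}\big)\Big]_{\zeta_1}^{\zeta_2}. \label{lag}
\end{equation}
For $m=0$ the last term vanishes in probability, by Eqs.~(\ref{anti}) and (\ref{cont}).

The right side of the equation for $\vartheta$ is $\pi$-periodic and nondecreasing in $\zeta$. Hence $\Lambda$ cannot fall below one after reaching it. If it first reaches one in cell $m$, then $\Lambda(x_m)=1+O(\epsilon)$. The two values of $e^{2i\vartheta(x_m)}$ then differ by $O(\epsilon)$, and they depend only on the first $m$ cells. Conditionally on those cells, the last term of Eq.~(\ref{lag}) again vanishes in probability, uniformly. Therefore
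\begin{equation}
\Pr[\Phi_{0,n}(I)\ge\tfrac74]\le\Pr[\Phi_{0,n}(I)\ge\tfrac12]\,\max_m\Pr[\Phi_{m,n}(I)\ge\tfrac12]+o(1)\le Cs^2|I|^2+o(1). \label{two}
\end{equation}
The last bound is Markov's inequality with Eq.~(\ref{mean}).

Now take finitely many disjoint intervals $I_l\subset I$, and split the duct into $K$ nearly equal segments. Along a subsequence, the counts in these segments converge to independent integer vectors. By Eq.~(\ref{two}) and H\"older's inequality, outcomes with two or more points contribute $O(K^{-4/3})$ to the mean of each vector. Its generating function is thus $1+(\nu s/K)\sum_l|I_l|(z_l-1)+O(K^{-4/3})$ for $|z_l|\le1$. Multiplying these and letting $K\to\infty$ proves the Poisson limit.

Sixth, we pass from resonances to absorption. Since $\Im H\ge0$, the Herglotz representation (see, e.g., Ref.~\cite{AW}) gives, for $\Im z>0$ and $R>0$,
\[
\epsilon H_{0,n}(\epsilon z)=\epsilon H_{0,n}(i\epsilon R)+\int\Big(\frac1{q-z}-\frac1{q-iR}\Big)\Phi_{0,n}(dq).
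\]
There is no term linear in $z$, because Eq.~(\ref{wave}) shows that $\int_0^y\Im H(iy')\,dy'=\ln|t(0)/t(iy)|$ grows at most linearly in $y$. Integration from $z=0$ to $z=i$ yields
\begin{equation}
L_{0,n}(i\epsilon)=i\epsilon H_{0,n}(i\epsilon R)+\int F_R(q)\,\Phi_{0,n}(dq),\qquad F_R(q)=\ln\frac q{q-i}-\frac i{q-iR}. \label{rep}
\end{equation}
The function $F_R$ is integrable and is $O(q^{-2})$ at infinity. On each bounded interval the mean density of $\Phi_{0,n}$ is at most $Cs$ for small $\epsilon$. The tail $\int_{|q|>R'}q^{-2}\Phi_{0,n}(dq)$ is at most $2\epsilon\Im H_{0,n}(i\epsilon R')/R'$, whose mean is at most $Cs/R'$. Approximating $F_R$ by step functions, we conclude that the integral in Eq.~(\ref{rep}) converges in distribution to $\sum F_R(q)$ over the Poisson points.

By Eqs.~(\ref{mean}) and (\ref{conc}), the first term of Eq.~(\ref{rep}) equals $is(\mu+i\pi\nu)$, with a limiting mean square error $O(1/R)$. The Poisson sum $\sum(q-iR)^{-1}$, taken symmetrically, has mean $i\pi\nu s$ and variance $\pi\nu s/R$. Letting $R\to\infty$ leaves
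\begin{equation}
L_{0,n}(i\epsilon)\ \longrightarrow\ i\mu s+\lim_{R'\to\infty}\sum_{|q|\le R'}\ln\frac q{q-i}. \label{lim}
\end{equation}
The right side tends to zero with $s$. So if $\epsilon n\to0$, appending a segment of small positive scaled length and using Eq.~(\ref{add}) shows that $L_{0,n}(i\epsilon)\to0$ in probability.

Because $\sum_{l\in\mathbb Z}(\phi+l\pi)^{-2}=1/\sin^2\phi$, the map $q=\cot\phi$ sends the jumps of $\Theta$ in $[0,s]$ to a Poisson process of density $\nu s$. The cutoff $|q|\le R'$ removes the small jumps symmetrically. It also removes jumps close to a nonzero multiple of $\pi$, but almost surely there are none for large $R'$. The exponential of Eq.~(\ref{lim}) is therefore $U(s)$, which is almost surely nonzero. Equation~(\ref{add}) and the independence of disjoint segments now give (ii).

The remaining results follow from this limit. Equations~(\ref{add}) and (\ref{lock}) show that $e^{2i\theta_j}+\exp[2i\Im L_{0,j}(i\epsilon)]\to0$ in probability, which gives Eq.~(\ref{order}). If $\epsilon j\to\infty$, split off the first $\lfloor s/\epsilon\rfloor$ cells. Independence gives $\limsup|\langle e^{2il\theta_j}\rangle|\le e^{-2l\pi\nu s}$ for every $s$, as required.

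The estimator (\ref{est}) converges, jointly with Eq.~(\ref{main}), to $e^{i\Theta(s)}$ times the product of the cosines of $M$ equal-length increments of $\Theta$. The Poisson formula $\langle\prod g(q)\rangle=\exp[\nu s\int(g-1)\,dq]$ gives $\langle U(s)\rangle=e^{i\mu s-\lambda}$ and $\langle|U(s)|^2\rangle=e^{-\lambda}$. By independence of the increments, the mean square of the limiting error is exactly
\[
\Big[\frac{1+e^{-2\lambda/M}\cos(2\mu s/M)}2\Big]^M-2e^{-\lambda}\cos^M(\mu s/M)+e^{-\lambda}.
\]
Expansion in $1/M$ gives Eq.~(\ref{err}). Since $U(s)\ne0$, the statement on the relative error follows, and (iii) is proved.

For (iv), note that $Y=2\int_0^\epsilon\Im H_{0,N}(iy)\,dy\ge0$. Equation~(\ref{mom}) follows by bounded convergence from the Poisson formula and
\[
\int_{-\infty}^\infty\Big[1-\Big(\frac{q^2}{1+q^2}\Big)^\alpha\Big]dq=2\alpha\int_{-\infty}^\infty\frac{|q|^{2\alpha}\,dq}{(1+q^2)^{\alpha+1}}=\frac{2\sqrt\pi\,\Gamma(\alpha+\frac12)}{\Gamma(\alpha)}.
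\]
The mean of $Y$ is given by Eq.~(\ref{mean}). For $1\le\epsilon N\le3$, Eq.~(\ref{third}) and Minkowski's inequality give $\langle Y^3\rangle^{1/3}\le C\int_0^\epsilon(Ny)^{1/6}dy/y\le C$. In this range the variance therefore converges to that of the limit. It equals $8\lambda\ln2$, by expanding Eq.~(\ref{mom}) at $\alpha=0$.

For a longer duct, compare $\operatorname{var}Y/\epsilon N$ with the weighted mean of the same ratio for its two halves. By the mean square form of Eq.~(\ref{add}), their square roots differ by $o(1)/\sqrt{\epsilon N}$. Halve repeatedly until the lengths lie in the range above. The errors form a geometric series with sum $o(1)$, which proves Eq.~(\ref{var}).

In summary, the phase order reported in Ref.~\cite{LY} holds in the lossless duct at every frequency where the blocks reflect. When $\nu>0$, absorption destroys it over $1/(2\pi\nu\epsilon)$ cells, which is also the length over which the typical intensity loses a factor $e$ to absorption. When the frequency lies outside the open pass bands for every admissible spacing, the phase only rotates on the scale $1/\epsilon$. The jumps thus separate localized modes from band gap reflection, which the lossless order cannot do, and their cosines give the absorption of the individual sample. Although the transmittance itself need not obey single parameter scaling, the ratio $T_\epsilon/T_0$ does, with $\operatorname{var}Y/\langle Y\rangle\to4\ln2$ whenever $\nu>0$. These results concern one channel and the limit $\epsilon\to0$ at fixed frequency and disorder. We have not obtained a rate of convergence in $\epsilon$.

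\end{document}
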